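# A one-page proof of the Milius–Urbat variety theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milius and Urbat proved a categorical HSP theorem that covers ordinary, ordered, continuous, quantitative, nominal and finite algebras. It says that varieties are exactly the equationally presentable classes, and that varieties and equational theories form dually isomorphic lattices. We prove both statements from the definitions in about a page, under the original hypotheses. One short lemma, which mentions neither varieties nor theories, gives both directions of the correspondence. The completeness theorem for the associated logic follows in a few more lines.

## 1. Previous results and what is new

Birkhoff's theorem [4] was given a categorical form by Banaschewski and Herrlich [3], who treated equations as quotients of projective objects. Németi and Sain [7] proved Birkhoff-type theorems for injectivity with respect to cones, which includes the notion of satisfaction used below. Salamanca [8] obtained bijections between (pseudo)varieties and theories for algebras of a monad, assuming enough projective free algebras.

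The theorem of Milius and Urbat [6, Theorems 3.15 and 3.16] has four parameters: a category with a factorization system, a subcategory of admissible models, a class of arities for products, and a class of objects of variables. The objects of variables need not be projective with respect to all quotients.

To my knowledge, the proof in [6, Appendix A] is the simplest one available at this generality. Later papers apply the theorem or quote special cases [5, 9]. Adámek, Chen, Milius and Urbat [1, Proposition 3.8] give a short direct proof of the equational statement for finite products and projective objects of variables. That proposition does not cover the general parameters or the lattice isomorphism.

The proof in [6] first characterizes the models of a theory. It then proves the two inverse laws separately and gives a further projectivity and cancellation argument for the order. The equational statement is deduced last. The present proof simplifies this in three ways.

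1. **The two inverse laws become one lemma.** The lemma gives two conditions under which a class of objects and a family of quotients determine each other. We apply it once starting from a variety and once starting from a theory.
2. **The equational statement no longer depends on theories.** Its proof uses neither substitution invariance nor $\mathcal E_{\mathscr X}$-completeness. The three closure properties of equational classes come from one computation.
3. **The order argument becomes formal.** The order on theories is reverse inclusion, and this needs no further projectivity or cancellation.

The elementary moves are old. Collecting all quotients that land in a variety, forming subdirect products, and testing an object on a presentation of it are classical [3, 4] and appear in [1, 6]. In the special case treated in [1], our proof of part (a) is essentially theirs. The contribution is the reduction of the full theorem to the lemma below. No outside result is used.

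## 2. Definitions and statement

The definitions are those of [6], with shorter names. Lattices of classes are understood in a larger universe.

Let $\mathscr A$ be a category with a proper factorization system $(\mathcal E,\mathcal M)$. This means:

- $\mathcal E$ consists of epimorphisms and $\mathcal M$ of monomorphisms. Both contain the isomorphisms and are closed under composition.
- Every morphism $h$ can be written $h=me$ with $e\in\mathcal E$ and $m\in\mathcal M$.
- *Fill-in:* if $mf=ge$ with $e\in\mathcal E$ and $m\in\mathcal M$, there is a unique $d$ with $de=f$ and $md=g$.

The factor $e$ of $h=me$ is the *coimage* of $h$, and is unique up to isomorphism. For morphisms with a common domain, write $f\le g$ if $g=kf$ for some $k$.

Fix a full subcategory $\mathscr A_0$, a class $\Lambda$ of cardinals, and a class $\mathscr X$ of objects. The letters $X,Y$ always denote objects of $\mathscr X$.

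A *cover* is a morphism $q\colon B\to A$ in $\mathcal E$ along which every $h\colon X\to A$ lifts, meaning that $h=qg$ for some $g$. The covers form the class called $\mathcal E_{\mathscr X}$ in [6]. Every isomorphism is a cover. We assume:

- **(A1)** $\mathscr A$ has products indexed by each $\lambda\in\Lambda$.
- **(A2)** $\mathscr A_0$ is closed under isomorphisms and these products. If $X\to B$ is in $\mathcal E$, $B\to A$ is in $\mathcal M$, and $A\in\mathscr A_0$, then $B\in\mathscr A_0$.
- **(A3)** Every $A\in\mathscr A_0$ has a cover $X\to A$.

**Varieties.** A class $V\subseteq\mathscr A_0$ is a *variety* if it has the following properties.

- **(H)** If $B\to A$ is a cover with $B\in V$ and $A\in\mathscr A_0$, then $A\in V$.
- **(S)** If $B\to A$ is in $\mathcal M$ with $A\in V$ and $B\in\mathscr A_0$, then $B\in V$.
- **(P)** $V$ is closed under products indexed by each $\lambda\in\Lambda$.

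**Equations.** A *valuation in* $A\in\mathscr A_0$ is a morphism $X\to A$. A *quotient of* $X$ is a valuation with domain $X$ that lies in $\mathcal E$, taken up to isomorphism of its codomain. An *equation over* $X$ is a class $Q$ of quotients of $X$ with the following properties.

- **(E1)** Every family $(e_i)_{i<\lambda}$ in $Q$ with $\lambda\in\Lambda$ has a lower bound in $Q$.
- **(E2)** If $e\colon X\to B$ is in $Q$ and $q\colon B\to A$ is a cover with $A\in\mathscr A_0$, then $qe\in Q$.

Section 5 comments on the wording of (E1) in [6].

An object $A$ *satisfies* a class $Q$ of quotients of $X$ if for every $h\colon X\to A$ there is $e\in Q$ with $e\le h$. For a collection $\mathbb E$ of such classes, $\operatorname{Mod}\mathbb E$ consists of the objects of $\mathscr A_0$ that satisfy all of them.

**Theories.** A *family of quotients* is a family $T=(T_X)_{X\in\mathscr X}$ in which $T_X$ is a class of quotients of $X$. Membership and inclusion are understood componentwise. For an isomorphism-closed class $K\subseteq\mathscr A_0$, let $\operatorname{Th}K$ be the family of all quotients with codomain in $K$.

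A family $T$ is a *theory* if every $T_X$ is an equation and the following hold for every $e\colon Y\to A$ in $T$.

- **(T1)** *Substitution invariance:* for every $g\colon X\to Y$, the coimage of $eg$ is in $T$.
- **(T2)** *$\mathcal E_{\mathscr X}$-completeness:* $T$ contains a cover with codomain $A$.

For equations over the same object, write $Q\sqsubseteq Q'$ if for every $e'\in Q'$ there is $e\in Q$ with $e\le e'$. Theories are compared componentwise.

**Theorem (Milius–Urbat).** *Assume (A1)–(A3).*

*(a) A class $V\subseteq\mathscr A_0$ is a variety if and only if $V=\operatorname{Mod}\mathbb E$ for some collection $\mathbb E$ of equations.*

*(b) The maps $\operatorname{Th}$ and $\operatorname{Mod}$ are mutually inverse, order-reversing bijections between the varieties, ordered by $\subseteq$, and the theories, ordered by $\sqsubseteq$. Both are complete lattices.*

## 3. The proof

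**Lemma.** *Let $K\subseteq\mathscr A_0$ satisfy (H), and let $T$ be a family of quotients such that*

*(i) every member of $T$ has its codomain in $K$;*

*(ii) every valuation in an object of $K$ has its coimage in $T$.*

*Then $T=\operatorname{Th}K$ and $K=\operatorname{Mod}T$.*

*Proof.* Condition (i) says that $T\subseteq\operatorname{Th}K$. A quotient is its own coimage, so (ii) gives $\operatorname{Th}K\subseteq T$. A valuation factors through its coimage, so (ii) also gives $K\subseteq\operatorname{Mod}T$.

Now let $A\in\operatorname{Mod}T$, and take a cover $p\colon X\to A$ by (A3). Then $p=qe$ for some $e\colon X\to B$ in $T$ and some $q\colon B\to A$. Since $B\in K$, it suffices to show that $q$ is a cover. Every valuation in $A$ lifts along $p$, hence along $q$. Write $q=me'$ with $e'\in\mathcal E$ and $m\in\mathcal M$. Fill-in for $m(e'e)=1_A\,p$ gives $d$ with $md=1_A$. So the monomorphism $m$ is invertible, and $q\in\mathcal E$. ∎

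### Proof of (a)

**Step 1: varieties are equational.** Let $V$ be a variety, and put $K=V$ and $T=\operatorname{Th}V$. Condition (i) holds by definition. For (ii), factor a valuation in $A\in V$ as $X\xrightarrow{e}B\xrightarrow{m}A$ with $e\in\mathcal E$ and $m\in\mathcal M$. Then $B\in V$ by (A2) and (S), so $e\in T$. The lemma gives

$$V=\operatorname{Mod}\operatorname{Th}V. \tag{1}$$

Each $T_X$ is an equation. Property (E2) follows from (H). For (E1), take $e_i\colon X\to A_i$ in $T$ for $i<\lambda$, where $\lambda\in\Lambda$. The coimage of $\langle e_i\rangle\colon X\to\prod A_i$ is below every $e_i$, and it lies in $T$ by (P) and (ii).

**Step 2: equational classes are varieties.** Let $Q$ be an equation over $X$, and consider

$$B\xleftarrow{\ q\ }C\xrightarrow{\ m\ }\prod_{i<\lambda}A_i ,$$

where $q$ is a cover, $m\in\mathcal M$, $\lambda\in\Lambda\cup\{1\}$, and every $A_i$ satisfies $Q$. Let $\pi_i$ be the projections.

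Given $h\colon X\to B$, write $h=qg$. Each $\pi_i mg$ factors through a member of $Q$. By (E1), or trivially if $\lambda=1$, one member $e$ serves for all $i$. Then $e\le mg$ by the universal property of the product, so $e\le g$ by fill-in, and so $e\le h$. Thus $B$ satisfies $Q$.

Properties (H), (S) and (P) of $\operatorname{Mod}\mathbb E$ are the cases in which two of the three constructions are trivial. In the case of (P), the product lies in $\mathscr A_0$ by (A2). ∎

### Proof of (b)

**Step 3: the bijection.** For a variety $V$, the family of equations $\operatorname{Th}V$ is a theory: (T1) is a case of condition (ii), checked in Step 1, and (T2) follows from (A3).

Conversely, let $T$ be a theory and let $K$ be the class of codomains of its members. Then $K$ satisfies (H) by (E2), and (i) holds by definition. For (ii), let $h$ be a valuation in $A\in K$. By (T2), $T$ contains a cover $p$ of $A$. So $h=pg$ for some $g$, and the coimage of $h$ is in $T$ by (T1). The lemma gives

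$$T=\operatorname{Th}\operatorname{Mod}T. \tag{2}$$

Since $\operatorname{Mod}T$ is a variety by (a), equations (1) and (2) establish the bijection.

**Step 4: the order.** For theories $T$ and $T'$,

$$T\sqsubseteq T'\ \Longrightarrow\ \operatorname{Mod}T'\subseteq\operatorname{Mod}T\ \Longrightarrow\ T'\subseteq T\ \Longrightarrow\ T\sqsubseteq T'.$$

The implications hold by transitivity of $\le$, by (2), and by reflexivity of $\le$, respectively. So the bijection reverses the order in both directions. Finally, $\mathscr A_0$ is a variety and intersections of varieties are varieties. Hence the varieties, and therefore the theories, form a complete lattice. ∎

## 4. Consequences

This section is not needed for the theorem.

### Completeness

Let $Q$ be an equation over $X$. Its *substitution closure* $\overline Q$ is the least theory $T$ with $Q\sqsubseteq T_X$. The logic of [6] has two rules, and a derivation is a finite chain of their applications.

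- *Weakening:* $Q\vdash Q'$ whenever $Q'\sqsubseteq Q$.
- *Substitution:* $Q\vdash\overline Q_Y$ for every $Y$.

**Corollary 1** ([6, Lemma 4.3 and Theorem 4.4]). *The substitution closure exists and equals $\operatorname{Th}\operatorname{Mod}Q$. An equation $Q'$ over $Y$ is derivable from $Q$ if and only if $\operatorname{Mod}Q\subseteq\operatorname{Mod}Q'$.*

*Proof.* For every theory $T$ and every equation $Q$ over $X$,

$$Q\sqsubseteq T_X\iff\operatorname{Mod}T\subseteq\operatorname{Mod}Q. \tag{3}$$

The forward implication follows from transitivity of $\le$. For the converse, every member of $T_X$ is a valuation in a model of $T$ by (2), so it factors through a member of $Q$.

By the theorem, the right side of (3) is equivalent to $\operatorname{Th}\operatorname{Mod}Q\sqsubseteq T$. Hence $\overline Q=\operatorname{Th}\operatorname{Mod}Q$ and $\operatorname{Mod}\overline Q=\operatorname{Mod}Q$. So Substitution is sound. Weakening is sound by transitivity of $\le$.

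If $\operatorname{Mod}Q\subseteq\operatorname{Mod}Q'$, then (3) applied to $\overline Q$ and $Q'$ gives $Q'\sqsubseteq\overline Q_Y$. As in [6], this yields the derivation $Q\vdash\overline Q_Y\vdash Q'$. ∎

### One axiom for theories

**Corollary 2.** *A family $T$ of equations is a theory if and only if, for every $e\colon Y\to A$ in $T$, it contains the coimage of every valuation in $A$.*

*Proof.* Necessity was shown in Step 3. For sufficiency, apply the condition to $eg$ to obtain (T1), and to a cover given by (A3) to obtain (T2). ∎

Axiom (T1) imposes this condition on the valuations that lift along $e$. The only effect of adding (T2) is to extend it to all valuations in $A$.

### Dropping (A3)

Call $V\subseteq\mathscr A_0$ *local* if it contains every $A\in\mathscr A_0$ such that each valuation in $A$ factors through some object of $V$. This condition is analogous to closure under quotients and directed unions in the many-sorted Birkhoff theorem [2].

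**Corollary 3.** *Assume only (A1) and (A2). A class $V\subseteq\mathscr A_0$ is equationally presentable if and only if it is local and satisfies (S) and (P).*

*Proof.* Step 2 does not use (A3), so $\operatorname{Mod}\mathbb E$ satisfies (S) and (P). It is local because $e\le g$ implies $e\le kg$.

Conversely, locality implies (H), since every valuation in $A$ factors through the domain of any cover of $A$. So $V$ is a variety. Step 1 shows, without (A3), that $\operatorname{Th}V$ is a family of equations satisfying (i) and (ii) for $K=V$. Condition (ii) gives $V\subseteq\operatorname{Mod}\operatorname{Th}V$. Condition (i) and locality give the reverse inclusion. ∎

## 5. Comparison with the original

Lemmas 3.9 and 3.14 of [6] say that $\operatorname{Mod}$ produces varieties and $\operatorname{Th}$ produces theories. These facts are part of the theorem, and they are proved in Steps 1–3. The rest of the original proof consists of Lemmas A.1–A.4 and the order argument. These are replaced by our lemma, its two applications, and the displayed line of Step 4.

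The cover argument in our lemma and the lifting in Step 3 both occur in [6, Lemma A.2]. Here each is performed once. The table covers the proofs of (a) and (b).

| | Proof in [6] | This proof |
|---|---|---|
| Theories needed for (a) | yes | no |
| Uses of (T1) as a hypothesis | 2 (A.2, A.4) | 1 |
| Uses of (T2) as a hypothesis | 3 (A.2, A.4, 3.15) | 1 |
| Cancellation arguments | 3 (A.2, A.4, 3.15) | 1 |
| Arguments that an image lies in the variety | 2 (both in 3.14) | 1 |
| Closure computations for $\operatorname{Mod}\mathbb E$ | 3 (3.9) | 1 |
| Facts on factorization systems cited from the literature | 2 | 0 |

**The wording of (E1).** Definition 3.3 of [6] says that every subset $F$ of the equation with $|F|\in\Lambda$ has a lower bound "in $F$". This is a misprint for a lower bound in the equation.

We state the condition for indexed families because that is how the proof of [6, Lemma 3.9] uses it. Families and subsets give the same condition whenever $\Lambda$ contains all nonzero cardinals below each of its members. This holds in every application in [6].

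For arbitrary $\Lambda$, families are necessary. Take $\mathscr A=\mathscr A_0$ to be the abelian groups with the surjective–injective factorization, $\mathscr X$ the free abelian groups, and $\Lambda=\{\aleph_0\}$. The three quotients of $\mathbb Z$ onto $0$, $\mathbb Z/2$ and $\mathbb Z/3$ form a class that satisfies (E2), and it meets the subset condition vacuously. Its models include $\mathbb Z/2$ and $\mathbb Z/3$. They do not include $\mathbb Z/2\times(\mathbb Z/3)^{\mathbb N}$, which has an element of order $6$.
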